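# A short proof that $p$-typical orientations do not preserve power operations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson and Noel showed by computer, for $p\le 13$, that a Landweber exact ring spectrum with a $p$-typical $H_\infty$ orientation is rational. Sukarto recently extended this to all primes. We give a short proof, by hand, for all primes. At odd primes it consists of the residue theorem and the constant term of a power of a trinomial. At the prime 2 it is a congruence modulo 4.

## 1. Introduction

Fix a prime $p$. Call a ring map $f\colon MU\to E$ *$p$-typical* if $f_*[\mathbb{CP}^n]=0$ whenever $n+1$ is not a power of $p$. Any orientation that factors through Quillen's map to $BP$ has this property. Write $v_1=f_*[\mathbb{CP}^{p-1}]$.

**Theorem 1.** *Let $p$ be any prime, and let $f\colon MU\to E$ be a $p$-typical map of $H_\infty$ ring spectra. If $\pi_*E$ has no $p$-torsion, then $v_1$ is nilpotent in $(\pi_*E)/p$.*

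This gives both main theorems of Johnson and Noel [JN], without their restriction on $p$.

**Corollary 2.** *Let $p$ be any prime.*

1. *If an $H_\infty$ map $MU_{(p)}\to E$ factors through Quillen's map to $BP$ and makes $\pi_*E$ Landweber exact, then $\pi_*E$ is a $\mathbb Q$-algebra.*
2. *For $n\ge1$, the standard $p$-typical orientations of $E_n$, $E(n)$, $BP\langle n\rangle$ and $BP$ are not $H_\infty$ maps, for any $H_\infty$ structure on the target.*

*Proof.* Precompose with the $H_\infty$ map $MU\to MU_{(p)}$. In (1), $p$ acts injectively on $\pi_*E$, and $v_1$ acts injectively on $(\pi_*E)/p$. By Theorem 1, $v_1$ also acts nilpotently, so $(\pi_*E)/p=0$. Thus $p$ is invertible in the $\mathbb Z_{(p)}$-algebra $\pi_*E$. In (2), the coefficient rings are torsion-free and $v_1$ is not nilpotent modulo $p$. ∎

### Previous results

Johnson and Noel proved Corollary 2 for $p\le13$ by machine computation of obstructions due to McClure [BMMS, VIII.7]. At $p=13$, their obstruction series first becomes nonzero at the 744th power of the variable. They conjectured the result for all $p$. Lawson [La] and Senger [Se] showed that there is no $\mathbb E_{2p+3}$ map $MU\to BP$. Carmeli and Luecke [CL] obstructed $p$-typical $\mathbb E_n$ orientations at small primes.

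Sukarto [Su] proved the conjecture, in the stronger form that the target of a $p$-typical $H_\infty$ orientation is $K(h)$-acyclic for all $h\ge1$. That proof first constructs an $E_\infty$ orientation of a height one Lubin–Tate theory and applies the Ando–Hopkins–Rezk criterion. It then shows that the resulting Kummer congruences fail for $p\ge 11$. This step uses Conrad's estimates for generalized $p$-adic gamma functions and a bound on the valuation of a Wolstenholme-type binomial difference. The small primes are taken from the computer calculations of [JN].

### What is new

The contribution here is the proof. It uses no machine computation and no result of [JN] or [Su]. It also needs no $E_\infty$ obstruction theory, Kummer congruences or $p$-adic special functions. The only topological input to Theorem 1 is classical material on complex orientations and the tom Dieck–Quillen power operation. The main new step is the residue formula of Lemma 4. Section 6 recovers Sukarto's stronger statement, but we do not address the $\mathbb E_n$ bounds of [CL, Su].

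Several ideas are borrowed. The strategy of testing whether the power operation preserves $p$-typicality comes from McClure and [JN]. The isogeny $g$ below is Lubin's [Lu], and its connection with power operations is due to Ando [A]. Reduction to height one, and finite differences of coefficients of negative powers of a logarithm, also appear in [Su].

## 2. The algebraic statement

Let $K$ be an algebraically closed field of characteristic zero, complete for a real-valued valuation $\nu$ with $\nu(p)=1$. Let $\mathcal O$ be its valuation ring. Let $F$ be a formal group law over $\mathcal O$ with logarithm

$$\lambda(x)=\sum_{i\ge0}u_i\frac{x^{p^i}}{p^i},\qquad u_i\in\mathcal O,\quad u_0=u_1=1,\quad u_2\equiv1 \pmod p. \tag{1}$$

Choose $\alpha\in\mathcal O$ with $\alpha^{p-1}=p$, and put

$$\Lambda(X)=\alpha^{-1}\lambda(\alpha X)=\sum_{i\ge0}u_i\,p^{e_i}X^{p^i},\qquad e_i=\frac{p^i-1}{p-1}-i.$$

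The sequence $e_i$ begins $0,\ 0,\ p-1,\ (p-1)(p+2)$ and increases to infinity. So $\Lambda$ belongs to $\mathcal O\langle X\rangle$, the $p$-adic completion of $\mathcal O[X]$. With $c=u_2p^{p-1}$, we have

$$\Lambda\equiv X+X^p+cX^{p^2}\pmod{c^{p+2}},\qquad \nu(c)=p-1. \tag{2}$$

By Weierstrass preparation [BGR, §5.2.2], $\Lambda=WV$, where $V$ is a unit of $\mathcal O\langle X\rangle$ and $W$ is a monic polynomial reducing to the separable polynomial $X^p+X$. Hence $\Lambda$ has exactly $p$ zeros in $\mathcal O$. In other words, the homomorphism $\lambda\colon(\alpha\mathcal O,+_F)\to K$ has a kernel $C$ of order $p$. Put

$$g(x)=\prod_{\zeta\in C}(x+_F\zeta)\in\mathcal O[[x]].$$

Since $g(0)=0$ and $g'(0)\ne0$, there is a unique $\mu\in K[[y]]$ such that

$$\mu(g(x))=\lambda(x). \tag{3}$$

**Proposition 3.** *The series $\mu(y)$ is not of the form $\sum_{i\ge0}m_iy^{p^i}$.*

We prove this in Sections 3 and 4, and deduce Theorem 1 in Section 5.

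## 3. Proof of Proposition 3 for odd $p$

Let $\mathcal A$ be the $p$-adic completion of $\mathcal O((X^{-1}))$. It contains $\mathcal O\langle X\rangle$. Monic polynomials are units in $\mathcal A$, so $\Lambda$ is a unit too. Let $\operatorname{CT}\colon\mathcal A\to\mathcal O$ extract the coefficient of $X^0$.

**Lemma 4.** *For $k\ge1$,*

$$\operatorname{CT}\Lambda^{-k}=\alpha^k\operatorname*{Res}_{y=0}\ \mu(y)^{-k}\frac{dy}{y}.$$

*Proof.* Division by the monic polynomial $XW^k$ gives $V^{-k}=QXW^k+\rho$, with $Q\in\mathcal O\langle X\rangle$ and $\rho\in\mathcal O[X]$. Thus

$$\Lambda^{-k}/X=Q+\rho/(XW^k).$$

The series $Q$ has no poles in $\mathcal O$ and no $X^{-1}$ term. For a rational function, the coefficient of $X^{-1}$ in the expansion at infinity is the sum of the finite residues. Therefore

$$\operatorname{CT}\Lambda^{-k}=\sum_{\zeta\in C}\ \operatorname*{Res}_{X=\zeta/\alpha}\Lambda(X)^{-k}\frac{dX}{X}.$$

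At the point $\zeta/\alpha$, change the local parameter by $X=(x+_F\zeta)/\alpha$. Since $\lambda(x+_F\zeta)=\lambda(x)$, the sum becomes

$$\alpha^k\operatorname*{Res}_{x=0}\ \lambda(x)^{-k}\sum_{\zeta\in C}\frac{d(x+_F\zeta)}{x+_F\zeta}
=\alpha^k\operatorname*{Res}_{x=0}\ \lambda(x)^{-k}\frac{dg}{g}.$$

Now change the parameter to $y=g(x)$ and use (3). ∎

Suppose that $\mu=\sum m_iy^{p^i}$. Note that $m_0\neq0$. We evaluate both sides of Lemma 4 at

$$k=j(p-1),\qquad 1\le j\le p-1.$$

**The right side.** Since $k<p^2-1$, only $m_0$ and $m_1$ contribute. By the binomial theorem, the right side equals

$$\binom{-k}{j}\left(\frac{pm_1}{m_0^p}\right)^j=\binom{-k}{j}c^jr^j,\qquad\text{where } r=\frac{pm_1}{c\,m_0^p}. \tag{4}$$

**The left side.** Since $j+3\le p+2$, we may use the trinomial (2) to compute modulo $c^{j+3}$. In $\mathcal A$,

$$(X^p+X+cX^{p^2})^{-k}=\sum_{n\ge0}\binom{-k}{n}c^n\,X^{p(p-1)(n-j)}\,(1+X^{1-p})^{-k-n}.$$

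The summands with $n<j$ have no constant term. Writing $n=j+m$ in the others, we obtain

$$\operatorname{CT}\Lambda^{-k}\equiv\sum_{m=0}^{2}\binom{-k}{j+m}\binom{-jp-m}{pm}c^{j+m}\pmod{c^{j+3}}. \tag{5}$$

**Comparison.** The integer $\binom{-k}{j}$ is prime to $p$, because $-k\equiv j\pmod p$ and $j<p$. With $z=jp$, and using that $p+1$ is even,

$$\binom{-k}{j}^{-1}\binom{-k}{j+m}\binom{-jp-m}{pm}=\frac{z(z+1)\cdots(z+(p+1)m-1)}{(j+1)\cdots(j+m)\,(pm)!}.$$

For $m=1$ and $m=2$, this expression equals, respectively,

$$A(z)=\frac{z(z+1)\cdots(z+p-1)}{(p-1)!},\qquad
B(z)=\frac{p^2}{(2p)!}\cdot\frac{z(z+1)\cdots(z+2p+1)}{(z+p)(z+2p)}.$$

Both are polynomials in $z\,\mathbb Z_{(p)}[z]$. Dividing (4) and (5) by $\binom{-k}{j}c^j$ gives

$$r^j\equiv1+c\,A(pj)+c^2B(pj)\pmod{c^3},\qquad 0\le j\le p-1, \tag{6}$$

where the case $j=0$ is trivial.

Apply to (6) the $(p-1)$st finite difference

$$\Delta h=\sum_{j=0}^{p-1}(-1)^{p-1-j}\binom{p-1}{j}h(j).$$

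It kills polynomials in $j$ of degree less than $p-1$. It sends $j^{p-1}$ to $(p-1)!$ and $j^p$ to $(p-1)!\binom p2$. There are three terms to consider.

* The case $j=1$ of (6) gives $\nu(r-1)\ge p$. Since $p\geq 3$, it follows that $\Delta r^j=(r-1)^{p-1}$ is divisible by $c^3$.
* Only monomials of $B$ of degree at least $p-1$ contribute to $\Delta B(pj)$. So $\Delta B(pj)$ is divisible by $p^{p-1}$, and $c^2\Delta B(pj)$ is divisible by $c^3$.
* Since $(p-1)!\,A(z)=z^p+\binom p2z^{p-1}+\cdots$, we have
$$\Delta A(pj)=\binom p2\,(p^p+p^{p-1}),$$
which has valuation exactly $p$.

By the first two points, (6) forces $c^2$ to divide $\Delta A(pj)$. By the third, this means $2(p-1)\le p$, which is false for odd $p$. ∎

*Remark (not used in the proof).* The second difference of $A(pj)$ at $j=0$ is $2pD$, where $D=\binom{3p-1}{p-1}-\binom{2p-1}{p-1}$ is the number whose valuation is bounded in [Su]. For $p=3,5,7,11,13$, the residues of $D/(-p)^{\nu(D)}$ modulo $p$ are $2,3,4,9,11$. These agree with the leading coefficients of the obstructions $MC_{2(p-1)}$ computed in [JN]. Taking the $(p-1)$st difference avoids any need to know $\nu(D)$.

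## 4. Proof of Proposition 3 for $p=2$

Here $C=\{0,\xi\}$ with $\xi\in2\mathcal O$. Put $\bar x=x+_F\xi$ and $y=g(x)=x\bar x$. The substitution $x\mapsto\bar x$ is an involution of $\mathcal O[[x]]$ that fixes $y$.

Modulo 2 we have $\bar x\equiv x$ and $y\equiv x^2$. By successive approximation, every element of $\mathcal O[[x]]$ therefore has the form $a(y)+b(y)x$, and an invariant element has $b=0$. In particular,

$$s=(x+\bar x)/2\in\mathcal O[[y]].$$

The series $q_i=(x^{2^i}+\bar x^{2^i})/2$ satisfy $q_{i+1}=2q_i^2-y^{2^i}$. Thus

$$q_0=s,\qquad q_1=2s^2-y,\qquad q_2=8s^4-8s^2y+y^2,$$

and by induction $q_i\equiv y^{2^{i-1}}\pmod{2^{2i-1}}$ for $i\ge2$.

We have $\lambda(x)=\lambda(\bar x)=\mu(y)$. Taking the divided difference and the average of $\lambda(x)$ and $\lambda(\bar x)$ gives two identities, convergent coefficientwise in $K[[x]]=K[[y]]$:

$$0=\sum_{i\ge0}u_i\,q_0q_1\cdots q_{i-1},\qquad\qquad \mu(y)=\sum_{i\ge0}\frac{u_iq_i}{2^i}. \tag{7}$$

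From now on, congruences are modulo $4\mathcal O[[y]]$ unless stated otherwise. Put

$$U=\sum_{i\ge2}u_iy^{2^{i-1}-2}=u_2+u_3y^2+u_4y^6+\cdots,\qquad z=yU,\qquad \tau=\frac1{1-z}.$$

Then $U$ is an even series in $y$, and $z$ is an odd series.

The first identity in (7) gives $1+s+s(2s^2-y)U\equiv0$, that is, $s\equiv-\tau(1+2s^3U)$. Hence $s\equiv\tau\pmod2$, and so

$$s\equiv-\tau+2U\tau^4,\qquad s^2\equiv\tau^2.$$

Since $2u_2\equiv2$, the second identity in (7) gives

$$\mu(y)+\frac y2\equiv s+s^2+2s^4+2ys^2+\sum_{i\ge2}\frac{u_i\,y^{2^{i-1}}}{2^i}.$$

Take odd parts. Since $\tau^2\equiv1/(1+z^2)\pmod 2$, the terms $2U\tau^4$ and $2s^4$ contribute nothing, and $2ys^2\equiv 2y/(1+z^2)$. The odd part of $\tau^2-\tau=\sum nz^n$ is $z+3z^3+5z^5+\cdots\equiv z/(1+z^2)$. Therefore

$$\mu_{\mathrm{odd}}(y)+\frac y2\equiv y\,\frac{U+2}{1+y^2U^2}.$$

If $\mu=\sum m_iy^{2^i}$, the left side is a scalar multiple of $y$. It follows that

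$$U+2\equiv(u_2+2)(1+y^2U^2).$$

The coefficient of $y^2$ gives $u_3\equiv(u_2+2)u_2^2$, so $u_3$ is a unit. The coefficient of $y^4$ gives $0\equiv2(u_2+2)u_2u_3$. This is impossible, since the right side is twice a unit. ∎

## 5. Proof of Theorem 1

Let $t\in MU^2(BC_p)$ be the Euler class of the standard character. We use the following standard properties of the natural power operation

$$P\colon MU^{2n}(Y)\to MU^{2pn}(BC_p\times Y);$$

see [tD], [Q] and [BMMS, Ch. VIII].

* **(P1)** $P$ is unital and multiplicative, and it is additive modulo transfers from the trivial subgroup.
* **(P2)** If $x$ is the Euler class of a line bundle, then $P(x)=\prod_{i=0}^{p-1}(x+_{MU}[i]t)$.
* **(P3)** For $a\colon S^{2n}\to MU$, the class $P(a)$ corresponds under the Thom isomorphism to the composite $D_{C_p}S^{2n}\to D_{C_p}MU\to MU$. Here the extended power $D_{C_p}S^{2n}$ is the Thom spectrum of $n$ copies of the complex regular representation over $BC_p$.

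We also use Mishchenko's formula $\sum_{n\geq0}[\mathbb{CP}^n]x^{n+1}/(n+1)$ for the logarithm of the formal group law of $MU$.

**Proposition 5.** *Let $f\colon MU\to E$ be a $p$-typical $H_\infty$ map, and let $\mathcal O$ be as in Section 2. No ring homomorphism $\phi\colon\bigoplus_n\pi_{2n}E\to\mathcal O$ sends $v_1$ to a unit.*

*Proof.* Suppose that $\phi$ does. After multiplying $\phi$ on $\pi_{2n}E$ by $w^n$, where $w^{p-1}\phi(v_1)=1$, we may assume that $\phi(v_1)=1$.

Let $F$ be the formal group law classified by $\phi f_*$. It is $p$-typical, with logarithm $\lambda=\sum u_ix^{p^i}/p^i$, where $u_i=\phi f_*[\mathbb{CP}^{p^i-1}]$. Hazewinkel's relation $u_2=u_1^{p+1}+pv_2$, with $v_2\in\mathcal O$ [R, A2.2], shows that (1) holds. Let $C$, $g$ and $\mu$ be as in Section 2, and let $\xi$ generate $C$.

Applying $\phi f_*$ to coefficients and setting $t=\xi$ defines ring maps

$$MU^*\big(BC_p\times(\mathbb{CP}^\infty)^d\big)=MU^*[[t,x_1,\dots,x_d]]/([p]t)\longrightarrow\mathcal O[[x_1,\dots,x_d]].$$

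These maps kill transfers: $t$ annihilates transfers by Frobenius reciprocity, while $\xi\ne0$ and the target is a domain. By (P1), their composites with $P$ are ring maps

$$\Psi\colon MU^*[[x_1,\dots,x_d]]\to\mathcal O[[x_1,\dots,x_d]].$$

By (P2), $\Psi(x_i)=g(x_i)$. In particular, $\Psi$ is continuous for the $(x_1,\dots,x_d)$-adic topologies.

Let $G$ be the formal group law classified by $\Psi\colon MU^*\to\mathcal O$. Applying (P2) to the Euler class $x_1+_{MU}x_2$ gives

$$g(x_1)+_Gg(x_2)=g(x_1+_Fx_2).$$

Hence $\log_G(g(x))=g'(0)\lambda(x)$. Comparing with (3), we get

$$g'(0)\,\mu(y)=\log_G(y)=\sum_{n\ge0}\Psi[\mathbb{CP}^n]\,\frac{y^{n+1}}{n+1}. \tag{8}$$

Now let $a\in\pi_{2n}MU$ satisfy $f_*a=0$. Since $f$ is $H_\infty$, the composite

$$D_{C_p}S^{2n}\to D_{C_p}MU\to MU\to E$$

factors through $D_{C_p}(fa)$, and so is null. Since $f$ preserves Thom classes, (P3) gives $f_*P(a)=0$ in $E^*(BC_p)$. By the Gysin sequence of the circle bundle $BC_p\to\mathbb{CP}^\infty$, the kernel of $E^*[[t]]\to E^*(BC_p)$ is generated by $[p]t$. So $f_*$ takes any series representing $P(a)$ to a multiple of $[p]t$, and therefore $\Psi(a)=0$.

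In particular, $\Psi[\mathbb{CP}^n]=0$ unless $n+1$ is a power of $p$. Then (8) contradicts Proposition 3. ∎

To construct $\phi$ we use a standard fact about valuations.

**Lemma 6.** *Let $\mathfrak q\subset\mathfrak p$ be prime ideals of a commutative ring $R$, with $p\in\mathfrak p\setminus\mathfrak q$. Then there is a homomorphism from $R$ to a ring $\mathcal O$ as in Section 2 that sends $R\setminus\mathfrak p$ to units.*

*Proof.* Choose a valuation ring $S$ dominating the local domain $(R/\mathfrak q)_{\mathfrak p}$. In $S$, the smallest prime containing $p$ is $\sqrt{pS}$, and the largest prime not containing $p$ is $\bigcap_np^nS$. Localize at the first and divide by the second. The result is a valuation ring of rank one in which $p$ is a nonzero nonunit. Take $K$ to be a completed algebraic closure of its fraction field. ∎

*Proof of Theorem 1.* Let $R=\bigoplus_n\pi_{2n}E$. If $v_1$ is not nilpotent modulo $p$, some prime $\mathfrak p$ of $R$ contains $p$ but not $v_1$. Choose a minimal prime $\mathfrak q\subset\mathfrak p$. Minimal primes consist of zero divisors, so $p\notin\mathfrak q$. Lemma 6 now contradicts Proposition 5. ∎

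## 6. Allowing torsion

This section is not needed for Theorem 1 or Corollary 2. It uses one further result, due to Mathew, Naumann and Noel [MNN, Theorem 2.1]: if $E$ is an $H_\infty$ ring spectrum, then every $p$-power torsion element of $\pi_0L_{K(1)}(KU\wedge E)$ is nilpotent.

**Corollary 7** (Sukarto). *If $E$ admits a $p$-typical $H_\infty$ orientation, then $L_{K(1)}E\simeq0$.*

*Proof.* Otherwise $T=L_{K(1)}(KU\wedge E)$ is nonzero. By the result just quoted, $p$ is not nilpotent in $R=\pi_0T$. Choose a prime $\mathfrak q$ not containing $p$, and a maximal ideal $\mathfrak p\supset\mathfrak q$. Since $T$ is $p$-complete, $1+pR$ consists of units, so $p\in\mathfrak p$.

Setting the Bott class equal to 1 gives a ring map $\bigoplus_n\pi_{2n}E\to R$. The resulting formal group law over $R$ is isomorphic to the multiplicative one, so $v_1$ maps to a unit of $R/p$. In particular its image is not in $\mathfrak p$. Again Lemma 6 contradicts Proposition 5. ∎

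Hahn [H] proved that a $K(h)$-acyclic $H_\infty$ ring spectrum is $K(h+1)$-acyclic. As in [Su], it follows that $L_{K(h)}E\simeq0$ for all $h\ge1$.

## References

* [A] M. Ando, *Isogenies of formal group laws and power operations in the cohomology theories $E_n$*, Duke Math. J. 79 (1995).
* [BGR] S. Bosch, U. Güntzer, R. Remmert, *Non-Archimedean Analysis*, Springer, 1984.
* [BMMS] R. Bruner, J. P. May, J. McClure, M. Steinberger, *$H_\infty$ Ring Spectra and their Applications*, Lecture Notes in Math. 1176, Springer, 1986.
* [CL] S. Carmeli, K. Luecke, *Tate-valued characteristic classes II: Applications*, arXiv:2510.01488.
* [H] J. Hahn, *On the Bousfield classes of $H_\infty$-ring spectra*, arXiv:1612.04386.
* [JN] N. Johnson, J. Noel, *For complex orientations preserving power operations, $p$-typicality is atypical*, Topology Appl. 157 (2010); arXiv:0910.3187.
* [La] T. Lawson, *Secondary power operations and the Brown–Peterson spectrum at the prime 2*, Ann. of Math. 188 (2018).
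* [Lu] J. Lubin, *Finite subgroups and isogenies of one-parameter formal Lie groups*, Ann. of Math. 85 (1967).
* [MNN] A. Mathew, N. Naumann, J. Noel, *On a nilpotence conjecture of J. P. May*, J. Topol. 8 (2015); arXiv:1403.2023.
* [Q] D. Quillen, *Elementary proofs of some results of cobordism theory using Steenrod operations*, Adv. Math. 7 (1971).
* [R] D. Ravenel, *Complex Cobordism and Stable Homotopy Groups of Spheres*, 2nd ed., AMS Chelsea, 2004.
* [Se] A. Senger, *The Brown–Peterson spectrum is not $\mathbb E_{2(p^2+2)}$ at odd primes*, arXiv:1710.09822.
* [Su] E. Sukarto, *Highly structured complex orientations are atypically $p$-typical*, arXiv:2612.10553.
* [tD] T. tom Dieck, *Steenrod-Operationen in Kobordismen-Theorien*, Math. Z. 107 (1968).
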